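# Deciding equality in nominal sets at all finite types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nominal type theories are interpreted in nominal sets, but their rules for equality and freshness only approximate that model. We show that, without recursion, no approximation is needed. For λ-terms with name comparison and locally scoped names, equality in the full type hierarchy of nominal sets is decidable. It is axiomatized by β-conversion, extensionality, case analysis and two rules about fresh names. We derive a dependent type theory with Π-types, Σ-types, name abstraction, swapping and local names, in which conversion and freshness are exactly those of the model and typechecking is decidable. We also show that one equivariant constant, or one hypothesis at a function type, makes a recursive axiomatization impossible.

## 1. Introduction

The basic judgment of nominal reasoning is freshness. In nominal sets [10, 17], a name $a$ is fresh for $x$ when exchanging $a$ with a new name leaves $x$ unchanged. Freshness is therefore an equation, possibly at a higher type, and a nominal type theory must say how such equations are checked.

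Cheney's dependent nominal type theory [4] avoids these equations by deleting names from contexts. Typechecking is then decidable, but some natural functions become undefinable. That article leaves three related problems:

- a rule for local names $\nu a.M$ with the premise that $a$ is fresh for $M$ (its Section 3);
- a swapping operation (Section 6.2);
- the interaction of local names with Σ-types (Section 7.3).

Behind all three is the question of which equations between higher-order terms hold in nominal sets.

For ordinary sets, the corresponding question was settled by Friedman [8] and Statman [21]. For nominal sets one might expect a negative answer. Finite support is not a first-order property, and nominal logic is incomplete for finitely supported models [3]. Moreover, terms that compare names can inspect arbitrary finite structures. Nevertheless, we prove the following.

**Theorem 1.1.** *An equation between simply typed λ-terms with name comparison and local names is valid in the full type hierarchy of nominal sets if and only if it is derivable by the rules of Figure 1. Validity is decidable.*

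**Example.** Let $o$ be the type of names. Take variables $F:(o\to o)\to o$ and $x,y:o$, and fresh names $a,b$. Consider

$$F(\lambda z.\ \text{if } z=a \text{ then } x \text{ else } y),\qquad F(\lambda z.\ \text{if } z\in\{a,b\} \text{ then } x \text{ else } y).$$

The first term can equal $a$, since $F$ may return the exceptional point of its argument. The second is a name fixed by the transposition $(a\,b)$, so it is neither $a$ nor $b$. Both names are fresh for it, although its argument depends on both. Our algorithm decides all such questions.

**Contributions.** We prove Theorem 1.1 and extend its decidability part to products and name abstraction. Its main ingredient is a *finite support theorem*: a counterexample that uses infinitely many non-fresh names can be replaced by one that uses finitely many. We then construct a decidable dependent type theory that addresses the three problems above, and prove two limits on strengthening Theorem 1.1. We work with one sort of names and do not treat recursion or universes.

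**Outline.** Section 2 reviews related work and Section 3 defines the calculus. Section 4 proves Theorem 1.1. Section 5 adds dependent types, Section 6 gives examples and undecidable extensions, and Section 7 concludes.

## 2. Related work

Friedman's theorem was extended to sums by Dougherty and Subrahmanyam [7]. Scherer [19] proved decidability and a finite model property with sums and the empty type. These calculi have neither an equality test on an infinite base type nor fresh names.

Nominal equational logic [5] is complete for nominal sets, but it is first-order. At higher types, Crole and Nebel [6] treat categorical models, and Gabbay and Mulligan [9] give a nominal Henkin semantics for the λ-calculus. Our general models are close in spirit to Cheney's ideal-supported models [3]. We know of no earlier completeness or decidability theorem for the standard model of a higher-order calculus with name comparison and local names.

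Our local names follow Odersky [15] and Pitts's Nominal System T [16]. Dependent nominal type theories richer than [4] include those of Schöpp and Stark [20], of Pitts, Matthiesen and Derikx [18], and of Van Muylder, Nuyts and Devriese [22]. From FreshMLTT [18] we take the reduction of freshness to an equation and the form of the rules for local names and concretion. We know of no published decision procedure for that system. Our theory has fewer features than these, but its equality is complete as well as decidable.

The proofs borrow Friedman's embedding of a term model into a full hierarchy [8], raising over fresh names [14], and erasure of dependencies [12]. They also adapt the model-theoretic ideas of free amalgamation and Beth definability [13]. We prove the forms we need.

## 3. A nominal λ-calculus

Fix a countably infinite set $\mathbb A$ of *atoms* $a,b,\dots$. We use the basic theory of nominal sets [17]. Permutations move finitely many atoms, function spaces consist of the finitely supported functions, and an element with empty support is *equivariant*.

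Types and terms are

$$\sigma ::= o\mid\sigma\to\sigma,\qquad M,N ::= x\mid p\mid a\mid\lambda x{:}\sigma.M\mid M\,N\mid \mathsf{if}\mid\mathsf{new},$$

where $\mathsf{if}:o\to o\to o\to o\to o$ and $\mathsf{new}:o\to(o\to o)\to o$. Typed *parameters* $p$ play the role of free variables, and terms are otherwise closed. Swapping is definable:

$$(P\,Q)\cdot_o M=\mathsf{if}\,M\,P\,Q\,(\mathsf{if}\,M\,Q\,P\,M),\qquad (P\,Q)\cdot_{\sigma\to\tau}M=\lambda x.\,(P\,Q)\cdot\bigl(M((P\,Q)\cdot x)\bigr).$$

The *full hierarchy* has $[\![o]\!]=\mathbb A$, and $[\![\sigma\to\tau]\!]$ is the nominal function space. The value of $\mathsf{if}\,m\,n\,k\,l$ is $k$ if $m=n$, and $l$ otherwise. The value of $\mathsf{new}\,d\,f$ is $f(a)$ for an atom $a$ fresh for $f$, unless $f(a)=a$, in which case it is $d$. An equation without atoms is *valid* if it holds for all values of its parameters.

A *model* is the hierarchy defined in the same way over $[\![o]\!]=C\uplus\mathbb A$, where $C$ is a nonempty set with trivial action, together with an *equivariant* value for each parameter. The denotation of a term is thus supported by the atoms occurring in it. A model is *standard* if $C$ is finite.

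**Lemma 3.1 (Standard models).** *An equation without atoms is valid if and only if it holds in every standard model.*

*Proof.* For finite $C$, a function is finitely supported under permutations of $\mathbb A$ exactly when it is finitely supported under permutations of $C\uplus\mathbb A$. By induction on types, the hierarchy of a standard model is the full hierarchy over the names $C\uplus\mathbb A$. Any valuation of finitely many parameters arises in this way, by taking for $C$ a nonempty finite support of it. ∎

If $f$ is supported by a list $\bar a$ of distinct atoms, then $f=p\,\bar a$ for some equivariant $p$. Indeed, put $p(\pi\bar a)=\pi\cdot f$, and give $p$ a fixed equivariant value on other tuples. We call this *raising*.

**Lemma 3.2 (Witnesses).** *Suppose a model separates $M,N:\sigma_1\to\dots\to\sigma_m\to o$. Let $\bar a$ include their atoms and let $\bar p$ be new parameters. Then some model satisfies*

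$$M(p_1\bar a)\cdots(p_m\bar a)\ne N(p_1\bar a)\cdots(p_m\bar a)$$

*and satisfies exactly the same equations between terms without $\bar p$.*

*Proof.* Choose separating arguments, supported by $\bar a$ and further atoms $\bar b$. Move $\bar b$ into $C$, and identify $\mathbb A\setminus\bar b$ with $\mathbb A$ by a bijection fixing $\bar a$. As in Lemma 3.1, the hierarchy is unchanged. So is the set of true equations, which is invariant under renaming atoms. The arguments are now supported by $\bar a$, and we raise them. ∎

A *literal* is an equation or disequation at type $o$. For a finite set $\Delta$ of literals, $\Delta\vdash M=N$ is generated by reflexivity, symmetry, transitivity, congruence for application, and the rules of Figure 1. Weakening is admissible. Derivability from an infinite set means derivability from a finite subset. We write $\Delta\models M=N$ for consequence in all models.

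| Rule | Statement |
|---|---|
| β | $\Delta\vdash(\lambda x.M)N=M[N/x]$ |
| hyp | $\Delta\vdash P=Q$, if this literal is in $\Delta$ |
| if | $\Delta\vdash\mathsf{if}\,P\,P\,M\,N=M$; also $\Delta\vdash\mathsf{if}\,P\,Q\,M\,N=N$ if $(P\ne Q)\in\Delta$ |
| fresh | $\Delta\vdash(a\,b)\cdot M=M$, if $a,b$ do not occur in $M$ |
| new | $\Delta\vdash\mathsf{new}\,P\,F=\mathsf{if}\,(Fa)\,a\,P\,(Fa)$, if $a$ does not occur in $F$ |
| case | from $\Delta,P=Q\vdash M=N$ and $\Delta,P\ne Q\vdash M=N$, infer $\Delta\vdash M=N$ |
| absurd | from $\Delta\vdash P=Q$ infer any equation, if $(P\ne Q)\in\Delta$ or $P,Q$ are distinct atoms |
| ext | from $\Delta\vdash M(p_1\bar a)\cdots(p_m\bar a)=N(p_1\bar a)\cdots(p_m\bar a)$ at type $o$, infer $\Delta\vdash M=N$, if $\bar p$ are new and $\bar a$ includes the atoms of $M,N$ |

*Figure 1. Equational rules.*

## 4. Equivalence in nominal sets

### 4.1. Soundness and general completeness

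**Theorem 4.1.** *For countable $\Delta$, we have $\Delta\vdash M=N$ if and only if $\Delta\models M=N$. In particular, consequence is compact.*

*Proof.* Soundness of (ext) is Lemma 3.2, and the other rules are immediate.

Call a set of literals consistent if it does not equate distinct atoms. By (case) and (absurd), if it does not derive $P=Q$ at type $o$, then adding $P\ne Q$ leaves it consistent. Suppose $\Delta\nvdash M=N$. Adjoin infinitely many parameters and build a consistent $T\supseteq\Delta$ in stages, deciding every equation at type $o$. For each pair of terms of the same type, beginning with $M,N$, apply both to new raised parameters. Add the resulting disequation unless the equation is derivable. In the latter case, (ext) equates the original pair.

Let $H_\sigma$ be the set of terms of type $\sigma$ modulo $T$. By construction, application is extensional. The swapping terms act on $H_o$ as transpositions of atoms, and at function types by conjugation. Hence they generate a permutation action for which application is equivariant. By (fresh), each class is supported by the atoms of any representative. In particular $H_o=C\uplus\mathbb A$, where $C$ has trivial action and contains the classes of the parameters of type $o$.

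Relate the hierarchy over $C\uplus\mathbb A$ to $H$ by the logical relation $\sim$ that is equality at $o$. This relation is equivariant. By induction on types, each element is related to at most one class, and there is an equivariant map $h\mapsto\hat h$ with $\hat h\sim h$. Namely, put $\hat h\,\bar f=h\,\bar k$ if $\bar f\sim\bar k$, and use a fixed element of $C$ if there is no such $\bar k$. Uniqueness follows by applying an element to the $\hat k$ and using extensionality.

Interpret $p$ by $\widehat{[p]}$. Rules (if) and (new) relate the two constants to their classes. Induction on terms, using (β), gives $[\![L]\!]\sim[L]$ for every $L$. This model satisfies $T$ and separates $M$ from $N$. ∎

It remains to make $C$ finite. The obstacle is already visible in a term $F(u)$ with $u=\lambda y.F(v_y)$. If $F$ takes different values at $u$ and $v_y$, we need an argument $y'$ that separates them. Evaluating $u$ there involves $v_{y'}$, which may in turn need to be separated from $u$. We will stop this process by finding finitely many arguments that separate $u$ from all the relevant shallower terms.

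### 4.2. Diagrams and certificates

A *structure* $X$ is a countable set of parameters of two kinds:

- *constants* of type $o$, including two called $0$ and $1$;
- *symbols* $p:o^n\to\sigma$, each with a declared arity $n$.

From now on, models give distinct constants distinct values, and entailment includes these disequations. Moving atoms into $C$ always makes room for $0$ and $1$. The *names* of $X$ are its constants and all atoms.

We use the following η-long *flat* syntax for expressions, values and heads:

$$\begin{aligned}
e&::=n\mid \text{if } n=n'\text{ then }e\text{ else }e'\mid\text{let }z=e\text{ in }e'\mid\mathsf{new}\ n\ (a.e)\mid h\,v_1\cdots v_m\\
v&::=\lambda y_1\cdots y_m.\,e\qquad\qquad h::=p\,\bar a\mid\pi\cdot y
\end{aligned}$$

Here $n$ is a name or a let-bound variable, $\bar a$ lists as many distinct atoms as the arity of $p$, and $\pi$ is a product of transpositions. The construct $\mathsf{new}$ binds the atom $a$. All of these abbreviate terms in the evident way. By flattening its long normal form, every term is equal to a flat value whose parameters are symbols of arity zero.

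The *level* of $h\,\bar v$ is one more than the largest level of an argument, and is 1 if there are none. Names have level 0. Every other construct has the largest level of its components. In particular, a let-binding does not increase the level.

For closed heads $\bar h$, we write $v\,\bar h$ for the expression obtained by replacing each $\pi\cdot y_i$ by the permuted head $\pi h_i$. It has the same level as $v$ and denotes the application.

A *query* is a closed expression $h\,\bar v$. A *fact* is an equation between a query and a name, its *answer*. A *$k$-diagram* $D$ on $X$ assigns a name of $X$ to every query over $X$ of level at most $k$, in such a way that the resulting facts have a model. Diagrams are necessarily equivariant.

A $k$-diagram evaluates each closed expression $e$ of level at most $k$ to a name $D(e)$. To do so, substitute names for let-variables, choose bound atoms fresh, and look up queries. Evaluation uses finitely many facts, of level at most that of $e$, and these entail $e=D(e)$.

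We need three further notions.

- Values are *equivalent*, written $u\equiv_D u'$, if $D\models u=u'$. Queries are equivalent if they have the same head and equivalent arguments. They then have the same answer.
- A substructure $X'$ is *$j$-closed* if every query over $X'$ of level at most $j$ has its answer among the names of $X'$. Then $D$ restricts to a $j$-diagram on $X'$.
- In a model, a structure *generates* a $j$-diagram. We adjoin constants for any unnamed non-atomic values of its expressions of level at most $j$. Let-bindings ensure that the result is $j$-closed.

For a set $\Phi$ of facts, let $\Phi_{<k}$ consist of those of level below $k$. An equivariant set $\Phi$ of facts over $X$ is a *certificate* if the following holds. Whenever $h\,\bar v=n$ and $h\,\bar v'=n'$ are in $\Phi$, with levels $k,k'$ and $n\ne n'$, there are an index $i$, heads $\bar h$ over $X$, and names $m\ne m'$ of $X$ such that

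$$\Phi_{<k}\models v_i\bar h=m,\qquad\Phi_{<k'}\models v'_i\bar h=m'.$$

**Lemma 4.2 (Certificates).** *A certificate over $X$ has a model in which $C$ is the set of constants of $X$.*

*Proof.* Define the values of closed heads by induction on their types. Say that arguments $\bar f$ *match* a fact $h\,\bar v=n$ of level $k$ if $f_i[\![\bar h]\!]=m$ whenever $\Phi_{<k}\models v_i\bar h=m$. The heads $\bar h$ have smaller types than $h$, so this is well defined.

By the certificate condition, all facts with head $h$ matched by $\bar f$ have the same answer. Let $[\![h]\!]\bar f$ be this answer, or $0$ if none is matched. The definition is equivariant in $h$ and $\bar f$, so raising gives values for the symbols.

If the model satisfies $\Phi_{<k}$, then $[\![\bar v]\!]$ matches each fact $h\,\bar v=n$ of level $k$ in $\Phi$, and that fact holds. Induction on $k$ finishes the proof. ∎

### 4.3. Amalgamation and interpolation

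Fix a diagram $D$ on $X$, a substructure $X_0$, and a value $u$ over $X$. Let $\bar a$ include the atoms of $u$, and let $\bar h=(p_1\bar a,\dots,p_m\bar a)$ be arguments for $u$ with new symbols $\bar p$.

A *setting* is a model of $D$ with values for $\bar p$. Two settings are *$j$-similar* if they satisfy the same equations between expressions over $X_0\cup\bar p$ of level at most $j$. Equivalently, the $j$-diagrams generated by $X_0\cup\bar p$ are isomorphic by a map fixing $X_0$, $\bar p$ and all atoms.

**Lemma 4.3 (Definability).** *Suppose that for any two $j$-similar settings, some expression $e$ over $X_0\cup\bar p$ of level at most $j$ satisfies $u\bar h=e$ in both. Then $u$ is equivalent to a value over $X_0$ of level at most $j$.*

*Proof.* Fix a setting and an expression $e$ obtained by comparing it with itself. By hypothesis, $u\bar h=e$ holds in every similar setting. By compactness, there is a finite conjunction $\chi$ of literals of level at most $j$ over $X_0\cup\bar p$, true in this setting, such that $D,\chi\models u\bar h=e$.

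Each such $\chi$ can be tested by an expression with values in $\{0,1\}$. A second use of compactness gives finitely many pairs $(\chi_i,e_i)$ whose conditions cover all settings. A nested conditional combines them into one expression $e^*$, of level at most $j$, with $D\models u\bar h=e^*$.

Bind the atoms of $e^*$ outside $\bar a$ using $\mathsf{new}\ 0$. This preserves its value, which is supported by $\bar a$. Replace each head $p_i\bar c$ by $\pi\cdot y_i$, where $\pi\bar a=\bar c$ and $\pi$ mentions only $\bar a,\bar c$. Abstracting $\bar y$ gives a value $u_0$ over $X_0$ with $D\models u\bar h=u_0\bar h$. Lemma 3.2 gives $u\equiv_D u_0$. ∎

The next two results are proved together, by induction on $k$.

**Theorem 4.4 (Amalgamation).** *Let $(D_i)$ be a countable family of diagrams of levels at most $k$, on structures $X_i$, that agree on common queries. There is a $k$-diagram on $\bigcup X_i$ extending them all, in which every query with nonzero answer is equivalent to a query in the domain of some $D_i$.*

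**Lemma 4.5 (Interpolation).** *Let $D$ be a $k$-diagram on $X$.*

1. *Let $X'$ be $j$-closed, where $j\le k$. Values over $X'$ of level at most $j$ are equivalent in $D$ if and only if they are equivalent in its restriction to a $j$-diagram on $X'$.*
2. *For $i=1,2$, let $X_i$ be $k_i$-closed, where $k_i\le k$, and let $u_i$ be a value over $X_i$ of level at most $k_i$. If $u_1\equiv_D u_2$, then both are equivalent to a value over $X_1\cap X_2$ of level at most $\min(k_1,k_2)$.*

*Proof of Lemma 4.5 from Theorem 4.4 at level $k$.*

(1) Suppose a model of the restriction separates the values. Name separating arguments by new heads, and take the $j$-diagram that these generate with $X'$. Rename its new constants apart from $X$ and amalgamate it with $D$. A model of the result separates the values and satisfies $D$. The converse is immediate.

(2) We verify the hypothesis of Lemma 4.3 for $u_1$, with $j=\min(k_1,k_2)$, $X_0=X_1\cap X_2$, and $\bar a$ including the atoms of both values. In a setting, let $Z$ be generated by $X_0\cup\bar p$ at level $j$, and let $Z_i$ be generated by $X_i\cup\bar p$ at level $k_i$. Then $Z\subseteq Z_i$, and $Z_i$ evaluates $u_i\bar h$. Every setting satisfies $u_1\bar h=u_2\bar h$.

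We first arrange that $Z\cap X=X_0$. Rename the constants of $Z_1$ outside $X_1$ apart from $X$, amalgamate with $D$, and pass to a model of the result. Now $Z\cap X\subseteq X_1$. Repeat with $Z_2$ and $X_2$. This can only remove elements from $Z\cap X$, and leaves it inside $X_2$. Both steps preserve the similarity class. They also preserve the truth of $u_1\bar h=e$ for every $e$ over $X_0\cup\bar p$ of level at most $j$.

Take two similar settings prepared in this way, and identify their copies of $Z$. Take $Z_1$ from the first and $Z_2$ from the second. Rename the constants of each $Z_i$ outside $X_i\cup Z$ to distinct new constants. Then

$$Z_1\cap X=X_1,\qquad Z_2\cap X=X_2,\qquad Z_1\cap Z_2=Z.$$

The diagrams $D,Z_1,Z_2$ agree on common queries, so they have a common model. There $u_1\bar h=u_2\bar h$, and this value is a name of both $Z_1$ and $Z_2$. It is therefore a name of $Z$, and so the value of an expression $e$ over $X_0\cup\bar p$ of level at most $j$. This $e$ works in both settings. ∎

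Part (2) applies to equivalent queries argument by argument, since their common head belongs to both structures.

*Proof of Theorem 4.4.* At level 0 there are no queries. Let $k>0$, and assume both results at level $k-1$. Amalgamate the restrictions of the $D_i$ to levels below $k$, obtaining a $(k-1)$-diagram $E$ on $X=\bigcup X_i$.

Extend $E$ to a $(k-1)$-diagram $E^*$ on a structure $X^*$ with the following property. Any two inequivalent values of the same type and level at most $k-1$ evaluate differently on some tuple of heads. To obtain it, repeatedly choose an inequivalent pair and a separating model, add heads naming the witnesses, and take the generated diagram. Treat all pairs in countably many steps. The union has a model by compactness.

Consider the queries over $X^*$ of level at most $k$, modulo equivalence in $E^*$. Suppose one class contains $q\in\operatorname{dom}F$ and $q'\in\operatorname{dom}F'$, where $F,F'$ are among $E^*$ and the $D_i$. Lemma 4.5(2), applied in $E^*$, gives a query $q_0$ of that class in both domains. By part (1), $q_0$ is equivalent to $q$ in $F$ and to $q'$ in $F'$. Hence

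$$F(q)=F(q_0)=F'(q_0)=F'(q').$$

Give each class this common answer if it meets one of these domains, and give it $0$ otherwise. The assignment is equivariant. It is a certificate, because queries with the same head and different answers have inequivalent arguments, which $E^*$ separates. By Lemma 4.2 it has a model.

Finally, restrict to $X$. A query over $X$ with nonzero answer is equivalent to a query of some $D_i$ or of $E^*$. In the second case, interpolation makes it equivalent to a query of $E$, and the induction hypothesis then gives a query of some $D_i$. In particular, its answer is a name of $X$. By Lemma 4.5(1), these equivalences already hold in $E$. The restriction is therefore the required diagram. ∎

### 4.4. Finite support

We will enlarge an $r$-diagram $D$ by finitely many *blocks*. Call its initial structure $Y_0=N_0$. At step $n>0$, choose a set $J_n$ of earlier indices and an $r$-diagram on

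$$Y_n=X_{J_n}\uplus N_n,\qquad\text{where }X_I=\bigcup_{i\in I}N_i.$$

The parameters in $N_n$ must be new, and the diagram must agree with $D$ on $X_{J_n}$. Replace $D$ by the amalgam from Theorem 4.4.

A set $I$ of indices is *hereditary* if $0\in I$ and $J_i\subseteq I$ for each nonzero $i\in I$. We always choose $J_n$ hereditary. By Lemma 4.5(1), adding blocks does not change equivalence between old values of level at most $r$.

**Lemma 4.6 (Closure).** *If $I$ is hereditary, then $X_I$ is $r$-closed. Every query over $X_I$ with nonzero answer is equivalent to a query over some $Y_n$ with $n\in I$.*

*Proof.* Induct on the level $l$ of the query $q$, so that $X_I$ is known to be $(l-1)$-closed. Let $n$ be least such that $q$ is equivalent to a query over $N_0\cup\dots\cup N_n$. If its answer is nonzero, minimality and Theorem 4.4 make $q$ equivalent to a query over $Y_n$. Interpolation gives an equivalent query over $X_I\cap Y_n$.

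If $n\notin I$, this intersection lies in $X_{J_n}$, contradicting minimality. Hence $n\in I$, and the answer is a name of $Y_n\subseteq X_I$. ∎

**Lemma 4.7 (Independence).** *Let $I\supseteq J_n$ be hereditary, with $n\notin I$, and put $B=X_I$. Let $Z_0,Z_1\subseteq Y_n$ be $j$-closed and contain $X_{J_n}$. Let $f:Z_0\to Z_1$ be an isomorphism of $j$-diagrams fixing $X_{J_n}$ and all atoms. Then $B\cup Z_0$ and $B\cup Z_1$ are $j$-closed, and extending $f$ by the identity on $B$ gives an isomorphism of their $j$-diagrams.*

*Proof.* The extension is a bijection because $B\cap Y_n=X_{J_n}$. Assume the claim at level $l-1$, where $1\le l\le j$. By Lemma 4.5(1), $f$ preserves and reflects equivalence of queries of level at most $l$.

Let $q$ be such a query over $B\cup Z_0$, with nonzero answer. Lemma 4.6 for $I\cup\{n\}$ makes it equivalent to a query over $B$ or over $Y_n$. Interpolation then gives an equivalent query $q'$, of level at most $l$, over $B$ or over $Z_0$. Its answer is a name of that structure, and

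$$D(fq)=D(fq')=f(D(q'))=f(D(q)).$$

The symmetric argument applies if $fq$ has nonzero answer. Otherwise both answers are $0$. ∎

**Theorem 4.8 (Finite support).** *If a finite set $T$ of literals has a model, then it is entailed by a certificate consisting of finitely many orbits of facts over a finite structure. In particular, $T$ has a standard model.*

*Proof.* Flatten the terms of $T$, and let $r$ bound their levels. A model of $T$ generates an $r$-diagram $D$, which we take as block 0.

We maintain finite sets of *pending* and *accepted* facts, all true in $D$. Each fact has a *home*, a hereditary set $I$ such that the fact is over $X_I$. To *record* an expression over $X_I$ is to make pending, with home $I$, the facts used to evaluate it. Begin by recording both sides of each literal of $T$, with home $\{0\}$.

For $k=r,r-1,\dots,1$, perform the following four steps.

*Step 1: lower or accept.* Consider each pending fact of level $k$, with home $I$. Suppose $k\ge2$ and every argument is equivalent to a value over $X_I$ of level at most $k-2$. Replace the arguments by those values. By Lemma 4.5(1) and compactness, finitely many facts over $X_I$ of level below $k$ entail the equivalences. Make these facts and the modified fact pending, with home $I$, and discard the original. If this replacement is not possible, accept the original.

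*Step 2: separate facts of level $k$.* Let $\varphi$ be accepted at level $k$. Let $\psi$ be a permuted copy of a fact accepted at level $k$, with the same head and a different answer. Up to permutations there are finitely many such pairs, and we treat one representative of each.

Let $I,I'$ be their homes. Some corresponding arguments $u,u'$ are inequivalent, so a model of the diagram on $X_{I\cup I'}$ separates them. Add a block $n$, with $J_n=I\cup I'$, generated by heads $\bar h$ that name the witnesses. Record $u\bar h$ and $u'\bar h$ with home $J_n\cup\{n\}$.

*Step 3: prepare probes.* If $k\ge2$, consider each fact $\varphi$ accepted at level $k$, with home $J$. It has an argument $u$ that is equivalent to no value over $X_J$ of level at most $j=k-2$.

Apply the contrapositive of Lemma 4.3 to the diagram on $X_J$, with $X_0=X_J$. It gives two $j$-similar settings with no common expression for $u\bar h$. Take the $r$-diagrams generated in these settings, rename their new parameters apart, and amalgamate them.

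The result contains tuples of heads $\bar h_0,\bar h_1$. With $X_J$, their symbols generate $j$-diagrams $Z_0,Z_1$. There is an isomorphism $f:Z_0\to Z_1$ that fixes $X_J$ and sends $\bar h_0$ to $\bar h_1$, but

$$\text{no name }m\text{ of }Z_0\text{ satisfies }D(u\bar h_0)=m\text{ and }D(u\bar h_1)=f(m).\tag{1}$$

Add $2^r$ copies of this diagram as blocks over $X_J$. Call them the *probes* of $\varphi$. For each probe $n$, record $u\bar h_0$ and $u\bar h_1$ with home $J\cup\{n\}$.

*Step 4: separate different levels.* Let $\varphi$ be accepted at a level above $k$, with home $J$ and chosen argument $u$. Let $\psi$ be a permuted copy of a fact accepted at level $k$, with the same head and with home $I$. Again there are finitely many pairs up to permutations. Let $t$ be the argument of $\psi$ corresponding to $u$.

Choose a probe $n$ of $\varphi$ outside $I\cup J$; we check below that one exists. Record $t\bar h_0$ and $t\bar h_1$ with home $I\cup J\cup\{n\}$.

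The level of $t$ is at most $k-1$, and hence at most the number $j$ used for this probe. Lemma 4.7, with $B=X_{I\cup J}$, shows that $D(t\bar h_0)$ is a name of $B\cup Z_0$ and that

$$D(t\bar h_1)=f(D(t\bar h_0)).$$

Suppose $t$ and $u$ agreed on both tuples. Their value on $\bar h_0$ would be a name of $(B\cup Z_0)\cap Y_n=Z_0$, contradicting (1). So one of the tuples separates them.

*There are enough probes.* Count the nonzero indices in a home. If all homes have at most $s$ of them before a stage, the homes created in that stage have at most $2s+1$. Every fact made pending during stage $k$ has level below $k$. Thus each fact accepted at level $k$ has at most $2^{r-k}-1$ nonzero indices in its home. The home $J$ contains none of its own fact's probes, which were added later. Hence Step 4 can always choose a probe.

*The certificate.* Each stage is finite, and nothing is pending at the end. Let $\Phi$ be the closure of the accepted facts under permutations. By induction on $l$, every fact of level $l$ that was ever pending is entailed by $\Phi_{<l+1}$. The same is therefore true of the evaluation of every recorded expression of level $l$.

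It follows that $\Phi\models T$, and Steps 2–4 supply the certificate condition. Only finitely many parameters occur in the accepted facts, recorded evaluations and entailments used. Take these as the finite structure and apply Lemma 4.2. ∎

### 4.5. Completeness and decidability

**Theorem 4.9.** *For finite $\Delta$, the judgment $\Delta\vdash M=N$ holds if and only if $M=N$ holds in every standard model of $\Delta$. This property is decidable.*

*Proof.* One direction is soundness. If the judgment fails, Theorem 4.1 and Lemma 3.2 give a model of

$$T=\Delta\cup\{M\bar h\ne N\bar h\},$$

where $\bar h$ are new parameters raised over the atoms of $M,N$. By Theorem 4.8, $T$ has a standard model.

Derivability is recursively enumerable. So is its failure. Search for a finite structure and a finite list of facts whose orbits form a certificate entailing $T$. The certificate condition concerns finitely many pairs up to permutations, and representatives are computable. Each required entailment is witnessed by a derivation, by Theorem 4.1. Theorem 4.8 and Lemma 4.2 show that this search succeeds exactly when the judgment fails. Run the two searches in parallel. ∎

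Together with Lemma 3.1, this proves Theorem 1.1.

## 5. Dependent types

### 5.1. Name abstraction

Extend the simple types with a unit type, products, and name abstractions $[o]\tau$, interpreted in nominal sets as usual. Add pairs, conditionals and swapping at all types. Also add the following equivariant operations:

- $\mathsf{abs}\,f=\langle a\rangle(f\,a)$, where $a$ is fresh for $f$;
- $F\mathbin@z$, which is concretion whenever $z$ is fresh for $F$;
- $\mathsf{new}_\tau\,d\,f$, which satisfies

$$\mathsf{new}_\tau\,d\,f=f\,a\quad\text{whenever }a\text{ is fresh for both }f\text{ and }f\,a.\tag{2}$$

The next proof fixes the values of the last two operations in the remaining cases.

**Lemma 5.1.** *Validity of equations in the extended calculus is decidable.*

*Proof.* Products and the unit type are eliminated by currying. At types without abstraction, define $\mathsf{if}$ and $\mathsf{new}$ pointwise. Property (2) follows by induction, choosing $a$ fresh for the argument in the function case.

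For each $\tau$ we give an abstraction-free type $\tau^*$ and equivariant maps $i:[\![\tau]\!]\to[\![\tau^*]\!]$ and $s:[\![\tau^*]\!]\to[\![\tau]\!]$. They satisfy $si=\mathrm{id}$, and $is$ is definable. They are identities at base types, act componentwise on products, and act by pre- and postcomposition on functions. Put $([o]\tau)^*=o\to o\to\tau^*$ and

$$s(g)=\langle a\rangle s(g\,a\,a),\qquad i(F)=\lambda d\,z.\ \mathsf{new}\ d\ \bigl(\lambda b.\,(z\,b)\cdot i(F\mathbin@b)\bigr).$$

Here $a$ is fresh. Only fresh $b$ matter to $\mathsf{new}$, so only ordinary concretion is used. By (2), $i(F)\,a\,a=i(F\mathbin@a)$ for $a$ fresh for $F$, which gives $si=\mathrm{id}$. Replacing $i(F\mathbin@b)$ by $is(g\,b\,b)$ gives a term defining $is(g)$.

Now set $F\mathbin@z=s(i(F)\,z\,z)$ and $\mathsf{new}_\tau\,d\,f=s(\mathsf{new}\,d\,(i\circ f))$. Observe that $\mathsf{abs}\,f=s(\lambda d\,z.\,i(f\,z))$, and that swapping and conditionals commute with $i$. Thus the image under $i$ of each constant is definable.

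Translate application homomorphically, and apply $is$ to each bound variable. A closed term $M$ then translates to a term denoting $i[\![M]\!]$. Since $i$ is injective, we may close an equation by λ-abstraction, translate it, and apply Theorem 1.1. ∎

### 5.2. The type theory

A signature declares type families $P$, each indexed by a closed telescope over earlier families. Term constants are represented by variables in the context. The syntax is

$$\begin{aligned}
A,B,C&::=o\mid P\,\bar M\mid\Pi x{:}A.B\mid\Sigma x{:}A.B\mid \text{И}a.B\\
L,M,N&::=x\mid\lambda x{:}A.M\mid M\,N\mid(M,N)_{\Sigma x:A.B}\mid\mathsf{fst}\,M\mid\mathsf{snd}\,M\mid\langle a\rangle M\\
&\qquad\mid M\mathbin{@_C}N\mid\nu_C\,a.M\mid(M\,N)\cdot_C L\mid\text{if}_C\ M=N\text{ then }L\text{ else }L'\\
\Gamma&::=\cdot\mid\Gamma,x{:}A\mid\Gamma\#a\mid\Gamma,M=N\mid\Gamma,M\ne N.
\end{aligned}$$

In this section $a$ is a variable of type $o$. The *guards* $M=N$ and $M\ne N$ compare terms of type $o$.

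Erase every family to $U=(o\to o\to\mathbb B)\to\mathbb B$, where $\mathbb B=o\to o\to o$. Every countable nominal set embeds equivariantly in $[\![U]\!]$. Indeed, using the two projections as truth values, $[\![U]\!]$ contains the finitely supported sets of finite relations on atoms. Choose a representative $x$ of the $n$th orbit, with support listed as $\bar a$. Represent $y$ in this orbit by the reflexive linear orders $\pi\bar a$ with $\pi x=y$, together with all irreflexive relations of size $n+1$.

Erase Π, Σ and И to functions, products and abstractions. Erase $\langle a\rangle M$ to $\mathsf{abs}(\lambda a.M)$, and $\nu a.M$ to $\mathsf{new}\,d\,(\lambda a.M)$. Here $d:o$ is an extra variable at the start of every erased context.

A *valuation* of $\Gamma$ assigns elements of the erased types to its variables. It must satisfy the guards and make each entry $\#a$ fresh for all earlier values. Write $\Gamma\models M=N$ if the erasures agree under every valuation. Write $\Gamma\models N\mathrel\#M$ for $\Gamma\#b\models(N\,b)\cdot M=M$, which says exactly that $N$ is fresh for $M$ under every valuation.

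**Lemma 5.2.** *Both judgments are decidable.*

*Proof.* Eliminate the context from the right. An entry $x{:}A$ is eliminated by λ-abstracting both sides, and $\#a$ by name-abstracting both sides. A guard $P=Q$ turns $M=N$ into $\mathsf{if}\,P\,Q\,M\,N=N$. A guard $P\ne Q$ turns it into $\mathsf{if}\,P\,Q\,N\,M=N$. Apply Lemma 5.1. ∎

The *shape* of a type is obtained by deleting its indices and variable names. Its *code* is the simply typed term given by

$$\ulcorner o\urcorner=(),\qquad\ulcorner P\,\bar M\urcorner=(\bar M),\qquad\ulcorner\text{И}a.B\urcorner=\mathsf{abs}(\lambda a.\ulcorner B\urcorner),$$

$$\ulcorner\Pi x{:}A.B\urcorner=\ulcorner\Sigma x{:}A.B\urcorner=(\ulcorner A\urcorner,\lambda x.\ulcorner B\urcorner).$$

Types are *convertible* in $\Gamma$ if they have the same shape and their codes are equal under all valuations.

The rules for variables, families, Π, Σ and conversion to a well-formed type are standard. The type $\text{И}a.B$ is well formed in $\Gamma$ when $B$ is well formed in $\Gamma\#a$. Figure 2 gives the remaining rules. Each annotation $C$ must be well formed in $\Gamma$, and types whose codes are compared must have corresponding shapes.

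$$\frac{\Gamma\#a\vdash M:B}{\Gamma\vdash\langle a\rangle M:\text{И}a.B}\qquad\frac{\Gamma\#a\vdash M:C\qquad\Gamma\#a\models a\mathrel\#M}{\Gamma\vdash\nu_C\,a.M:C}$$

$$\frac{\Gamma\vdash M:\text{И}a.B\quad\Gamma\vdash N:o\quad\Gamma\models N\mathrel\#(M,\ulcorner\text{И}a.B\urcorner)\quad\Gamma\models\ulcorner\text{И}a.B\urcorner\mathbin@N=\ulcorner C\urcorner}{\Gamma\vdash M\mathbin{@_C}N:C}$$

$$\frac{\Gamma\vdash M,N:o\qquad\Gamma\vdash L:A\qquad\Gamma\models(M\,N)\cdot\ulcorner A\urcorner=\ulcorner C\urcorner}{\Gamma\vdash(M\,N)\cdot_C L:C}$$

$$\frac{\Gamma\vdash M,N:o\qquad\Gamma,M=N\vdash L:C\qquad\Gamma,M\ne N\vdash L':C}{\Gamma\vdash\text{if}_C\ M=N\text{ then }L\text{ else }L':C}$$

*Figure 2. Nominal typing rules.*

An *interpretation* gives each $P$ an equivariant family of subsets of $[\![U]\!]$, indexed by the erased telescope. A type then denotes a subset of its erasure:

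- $o$ denotes all names, and $P\,\bar M$ denotes the given subset;
- $\Pi x{:}A.B$ denotes the functions taking each $x\in A$ into $B$;
- $\Sigma x{:}A.B$ denotes the pairs $(x,y)$ with $x\in A$ and $y\in B$;
- $\text{И}a.B$ denotes the $F$ with $F\mathbin@a\in B$ for fresh $a$.

**Theorem 5.3.**

1. *Typing is preserved by every well-typed substitution that takes valuations to valuations.*
2. *Typechecking is decidable.*
3. *In every interpretation, if $\Gamma\vdash M:A$ and a valuation respects the types in $\Gamma$, then the value of $M$ belongs to that of $A$.*

*Proof.* (1) Induct on derivations, first for renamings and then for general substitutions. Erasure and codes commute with substitution, so each semantic premise is preserved. A substitution extends under $\#a$ because a name fresh for a valuation is fresh for every term evaluated there. It extends under the other context formers directly. It follows as usual that the type of a well-typed term is well formed.

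(2) Infer types by recursion on terms, deciding semantic premises and conversions by Lemma 5.2. The annotations provide every type not obtained from a subterm. By (1), inferred types are well formed, and a successful run yields a derivation.

Conversely, convertible types have the same outer constructor and convertible components, by the definition of codes. Conversion is stable under substitution, and the semantic premises depend on types only through shapes and codes. Induction on derivations therefore shows that inference succeeds on every typable term, with a type convertible to the given one.

(3) For each shape, the denotation of a type is an equivariant function of the value of its code, by induction on the shape. This validates conversion and swapping. For concretion, the name is fresh for both the abstraction and its code, so equivariance lets us use it in the definition of И. For $\nu a.M$, choose $a$ fresh for the valuation and apply (2) of Section 5.1. The other rules follow directly from the definitions. ∎

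Conversion of terms is also complete for these interpretations. If $\Gamma\not\models M=N$, interpret every family as all of $[\![U]\!]$. Every type then denotes its entire erasure, and some well-typed valuation separates $M$ from $N$.

## 6. Examples and extensions

**Name comparison.** The comparison operator that [4, Section 6] adds as a primitive is definable. For $F:\text{И}a.o$, $M:C$ and $G:o\to C$, it is

$$\nu a.\ \text{if }F\mathbin@a=a\text{ then }M\text{ else }G(F\mathbin@a).$$

In the second branch, $F\mathbin@a$ is a name different from $a$. Hence $a$ is fresh for the result in both branches.

**Local names and pairs.** The typing obstacle of [4, Section 7.3] does not arise.

**Proposition 6.1.** *If $\Gamma\vdash\nu a.(M,N):\Sigma x{:}A.B$, with that type as both annotations, then $(\nu a.M,\nu a.N)$ has the same type and is equal to it.*

*Proof.* The name $a$ is fresh for both components. Thus $\Gamma\vdash\nu a.M:A$, and property (2) gives $\Gamma\#a\models\nu a.M=M$. We may therefore convert the type of $N$ from $B[M/x]$ to $B[\nu a.M/x]$. The latter type does not mention $a$, so it is also the type of $\nu a.N$. Equality follows from property (2). ∎

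**Undecidable extensions.** We allowed hypotheses only at type $o$, and did not require parameters to have empty support in the full hierarchy. Both restrictions matter.

**Theorem 6.2.** *Neither of the following sets is recursively enumerable:*

1. *the valid implications between equations with a single hypothesis of type $o\to o$;*
2. *the equations that hold in the full hierarchy whenever one designated parameter $G:(o\to o)\to o\to o$ has empty support.*

*Proof.* We use Gurevich's theorem [11, 2]: finite satisfiability is undecidable for sentences $\forall x\,\psi(x)$, where $\psi$ is quantifier-free with equality and two unary function symbols $f,g$. Finite unsatisfiability is therefore not recursively enumerable.

Use parameters $0,1,c,s:o$ and $f,g,m:o\to o$, and put $S=\{x\mid m\,x=1\}$. Let $\chi$ say that $0,1,c$ are distinct and outside $S$, that $s\in S$, and that fresh names are outside $S$. The last condition makes $S$ finite. Put

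$$\varphi(x)\ :\equiv\ x\in S\Rightarrow\bigl(fx\in S\wedge gx\in S\wedge\psi(x)\bigr).$$

Both $\chi$ and $\varphi$ are tested by terms with values in $\{0,1\}$. The sentence has a finite model exactly when $\chi\wedge\forall x\,\varphi(x)$ is satisfiable. Since $\forall x\,\varphi(x)$ is an equation at type $o\to o$, and $\neg\chi$ is an equation at type $o$, this proves (1).

For (2), let $u$ send $x$ to $1$ if $x=c$ or $\varphi(x)$ fails, and to $0$ otherwise. Assume $\chi$ and $G\,u\,0=c$. If $\varphi(x)$ failed, then $x\notin\{0,1,c\}$, and $(c\,x)$ would fix $u$ and $0$. It would then fix $G\,u\,0=c$, a contradiction.

Conversely, assume $\chi$ and $\forall x\,\varphi(x)$. Every permutation fixing $u$ and $0$ then fixes $1$ and $c$. So we may define $G(\pi u)(\pi0)=\pi c$, and $G\,v\,d=d$ on all other pairs. This $G$ is equivariant. Hence the equation expressing $\neg(\chi\wedge G\,u\,0=c)$ holds for all such valuations exactly when the sentence has no finite model. ∎

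## 7. Conclusions

Equality and freshness in nominal sets are decidable at all finite types, and the core calculus has a short complete axiomatization. A dependent type theory can therefore use the semantic notions themselves as its conversion relation and side conditions.

Two questions remain. The algorithm searches for a proof or a certificate, and we have given no complexity bound. We have also not treated recursion. Completeness for standard datatypes cannot be expected to remain decidable, since even restricted list processing has undecidable higher-order equivalence [1]. It may still be possible to combine the complete theory of names with intensional rules for recursion and universes.
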